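\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\csot}{\otimes_{\mathrm c}}
\newcommand{\io}{\iota}
\newcommand{\om}{\omega}
\newcommand{\de}{\Delta}
\newcommand{\la}{\Lambda}
\newcommand{\vfi}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\Nfi}{\mathcal N_\varphi}
\newcommand{\Npsi}{\mathcal N_\psi}
\newcommand{\Mfi}{\mathcal M_\varphi}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cst}{\textup{C}$^*$}
\newcommand{\wst}{\textup{W}$^*$}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}

\begin{center}
{\LARGE\bf A direct passage from von Neumann algebraic\\[1ex] to C$^*$-algebraic quantum groups}

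\bigskip
{\bf Claude. Autonomous unpublished manuscript}
\end{center}

\bigskip

\subsection*{Abstract}
Kustermans and Vaes proved that every von Neumann algebraic quantum group is
the weak closure of a reduced \cst-algebraic quantum group. We give a short
proof that starts from the axioms and assumes nothing about quantum groups. It
rests on one identity, which says that the left and right regular
representations are conjugate. The \cst-algebraic quantum group is obtained
with bounded operators only, without the antipode and without manageability.
A single closed involution then suffices to recover the von Neumann algebra and
its weights. It also gives the strong form of left invariance, with no use of
duality.

\section*{Introduction}

Locally compact quantum groups were defined by Kustermans \& Vaes in the
\cst-algebra framework in \cite{KV1}. In \cite{KV2} they showed that much less
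has to be assumed: a von Neumann algebra with a comultiplication, a left
invariant weight and a right invariant weight already contains a canonical
weakly dense \cst-algebraic quantum group. This quantum version of Weil's
converse to Haar's theorem is the main result of \cite{KV2}.

Their proof first carries the theory of \cite{KV1} over to von Neumann algebras.
This includes the antipode and its polar decomposition, uniqueness of the Haar
weights, the scaling constant and the manageability of the multiplicative
unitary $W$. The \cst-bialgebra then comes from Woronowicz's theorem on
manageable unitaries \cite{Wor}. The simplest treatment known to us is that of
Van Daele \cite{VD} (see also \cite{VD2}), which makes the von Neumann algebraic
theory independent of \cite{KV1}. There too the antipode and the structure
theory come first, and the \cst-algebra is derived from them.

\smallskip

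Our first aim is to show that this theory is not needed. Let $V$ be the right
regular representation and put $Y=V^*W^*$. A one-line computation, valid before
any of these operators is known to be unitary, gives
$$W_{23}^*\,Y_{13}=Y_{13}\,V_{12}^*\ .$$
From this we deduce that $W$ and $V$ are unitary and that their slices span the
same \cst-algebra $A$. The main difficulty is to show that $W$ remains unitary
in \emph{every} representation of $A$. The pentagonal equation shows that $W$
remains a coisometry, and by symmetry $V$ remains an isometry. Since the two are
conjugate, both remain unitary. This argument replaces Woronowicz's theorem and
everything that leads up to it. All the axioms of a reduced \cst-algebraic
quantum group follow in sections 1 and 2.

Our second aim is to recover the von Neumann algebra and its weights from $A$
(section 3), and to prove the strengthened left invariance of
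\cite[section 3]{KV2} (section 4). For this we need one unbounded operator
besides those of modular theory, and we obtain it from a positivity identity.
We never use the unitary antipode, uniqueness of Haar weights, the modular
element, the scaling constant or the dual quantum group. The formulas about the
dual in sections 2 and 4 of \cite{KV2} are not reproved here.

\smallskip

Several ingredients are borrowed. The proof that $W$ is unitary is an operator
form of the argument in \cite[section 3]{KV1}, called Kustermans' trick in
\cite{VD}. The equivalence of the two regular representations is well known in
the finished theory, and products like $Y$ occur in Baaj \& Skandalis
\cite{BS}. The computation in proposition \ref{cancel} is also from \cite{BS}. A
weak-closure version of lemma \ref{slices} appears in \cite{KV2}. So does the
use of Takesaki's theorem in proposition \ref{dense}, which is credited there to
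\cite{ES}. The operator $K$ of section 3 and its commutation relation with $W$
come from \cite{KV1,VD}; we construct it through a real subspace, in the manner
of \cite{RVD}. Lemma \ref{ergodic} and its smoothing proof follow \cite{KV1},
and section 4 keeps the outline of \cite[section 3]{KV2}. Proposition
\ref{universal} resembles the theorem of \cite{BDS} that isometric
corepresentations are unitary, which however presupposes the theory. What we
believe to be new is the use of $Y$ at the very start, the proof of proposition
\ref{universal}, and the resulting short routes in sections 2--4.

\bigskip

We close with conventions and with the results on weights that will be used.
Closed linear spans in norm are written $[\,\cdot\,]$. The symbol $\ot$ denotes
the Hilbert space or von Neumann algebra tensor product, and $\csot$ the minimal
\cst-tensor product. We write $\chi$ and $\Sigma$ for the flips on algebras and
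on Hilbert spaces, $B_0(H)$ for the compact operators, and
$\om_{v,w}=\langle\,\cdot\,v,w\rangle$.

Let $\vfi$ be a normal semi-finite faithful (n.s.f.) weight on $M$, with
GNS-construction $(H,\io,\la)$. Put $\Nfi=\{x\mid\vfi(x^*x)<\infty\}$ and let
$\Mfi$ be the span of $\Nfi^*\Nfi$. Let $T=J\nabla^{1/2}$ be the closure of
$\la(x)\mapsto\la(x^*)$ and let $\si$ be the modular group. Sections 1 and 2 use
only the first of the following facts.

\begin{enumerate}
\item[(F1)] For $x\in M$ and $\xi\in H$, we have $x\in\Nfi$ and $\la(x)=\xi$ if
and only if $xJ\la(y)=JyJ\xi$ for all $y\in\Nfi$. In particular $\la$ is closed
\cite[VI.1, VII.2]{Tak}.
\item[(F2)] If $a$ is entire for $\si$, then $a\Mfi\subseteq\Mfi$. If $a\in
D(\si_{i/2})$, then $\vfi(a^*a)=\vfi(\si_{i/2}(a)\si_{i/2}(a)^*)$
\cite[VIII.2--3]{Tak}.
\item[(F3)] Let $N\subseteq M$ be a $\si$-invariant von Neumann subalgebra on
which $\vfi$ is semi-finite. There is a normal conditional expectation $E$ onto
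$N$ such that, for $x\in\Nfi$, $\la(E(x))$ is the projection of $\la(x)$ onto
$[\la(N\cap\Nfi)]$ \cite[IX.4.2]{Tak}.
\item[(F4)] A $\si$-invariant normal semi-finite weight that agrees with $\vfi$
on a $\si$-weakly dense, $\si$-invariant $^*$-subalgebra of $\Mfi$ equals $\vfi$
\cite[proposition 5.9]{PT}.
\item[(F5)] For closed densely defined antilinear operators $K$ and $T$, the
closure $C$ of the algebraic tensor product $K\odot T$ is the adjoint of
$K^*\odot T^*$, and $C^*C=K^*K\ot T^*T$ \cite[11.2]{KR}.
\end{enumerate}

A weight on a \cst-algebra $A$ is \emph{proper} if it is non-zero, densely
defined and lower semi-continuous. Its \emph{\wst-lift} is the supremum of the
normal positive functionals on $A''$, taken in the GNS-representation, that it
dominates on $A^+$. This is a normal semi-finite weight extending the given one.
A proper weight is \emph{approximately KMS} if its \wst-lift is faithful. It is
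\emph{KMS} if it is invariant under a norm continuous one-parameter group for
which the equality in (F2) holds. See \cite[section 1]{KV1} and \cite{KVw}.

\section{The regular representations}

In this section we state the theorem, construct $W$ and $V$, and prove that
they are unitary and conjugate. The two definitions are those of \cite{KV2} and
\cite{KV1}.

\begin{definition}
A von Neumann algebraic quantum group is a von Neumann algebra $M$ with a
coassociative unital normal $^*$-homomorphism $\de:M\to M\ot M$, admitting
n.s.f.\ weights $\vfi$ and $\psi$ such that
$$\vfi((\om\ot\io)\de(x))=\om(1)\vfi(x)\ ,\qquad
\psi((\io\ot\om)\de(y))=\om(1)\psi(y)$$
for all $\om\in M_*^+$ and all $x,y\in M^+$ with $\vfi(x)<\infty$ and
$\psi(y)<\infty$.
\end{definition}

\begin{definition}\label{cdef}
A reduced \cst-algebraic quantum group is a \cst-algebra $A$ with a
coassociative non-degenerate $^*$-homomorphism $\de:A\to M(A\csot A)$ such that
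$$A=[(\om\ot\io)\de(a)\mid\om\in A^*,a\in A]=[(\io\ot\om)\de(a)\mid\om\in A^*,a\in A]\ ,$$
admitting a faithful left invariant approximately KMS weight and a right
invariant approximately KMS weight. Invariance means the equalities above for
all $\om\in A^*_+$.
\end{definition}

Fix a von Neumann algebraic quantum group $(M,\de)$ with weights $\vfi,\psi$.
Let $M$ act standardly on $H$, with GNS-maps $\la$ for $\vfi$ and $\Gamma$ for
$\psi$, both into $H$. The objects $T,J,\nabla,\si$ belong to $\vfi$, and $J'$
is the modular conjugation of $\psi$. The words \emph{by symmetry} mean that a
result is applied to $(M,\chi\de)$, for which $\vfi$ and $\psi$ change roles.

\begin{theorem}[Kustermans--Vaes]\label{main}
\leavevmode
\begin{enumerate}
\item There is a multiplicative unitary $W\in M\ot B(H)$ determined by
$(\om\ot\io)(W^*)\la(x)=\la((\om\ot\io)\de(x))$ for $x\in\Nfi$, $\om\in M_*$. It
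satisfies $\de(x)=W^*(1\ot x)W$ for $x\in M$.
\item The space $A=[(\io\ot\om)(W)\mid\om\in B(H)_*]$, with the restriction of
$\de$, is a reduced \cst-algebraic quantum group. The restrictions
$\vfi_{\rm c},\psi_{\rm c}$ of $\vfi,\psi$ are Haar weights for it, and
$\la,\Gamma$ restrict to GNS-maps for them.
\item We have $A''=M$. The left slices of $\de(M)$ span a $\si$-strongly$^*$
dense subspace of $M$, and so do the right slices. The weights
$\vfi_{\rm c},\psi_{\rm c}$ are KMS for the restricted modular groups, and their
\wst-lifts are $\vfi,\psi$.
\item For every von Neumann algebra $N$ and every $X\in(N\ot M)^+$,
$$(\io\ot\io\ot\vfi)(\io\ot\de)(X)=(\io\ot\vfi)(X)\ot1$$
in the extended positive part of $N\ot M$.
\end{enumerate}
\end{theorem}

Part ($k$) is proved in section $k$.

\subsection*{Two isometries}

Let $(e_i)$ be an orthonormal basis of $H$. For $v\in H$ and $x\in\Nfi$, the
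elements $x_i=(\om_{v,e_i}\ot\io)\de(x)$ satisfy
$\sum x_i^*x_i=(\om_{v,v}\ot\io)\de(x^*x)$. By left invariance,
$\sum\|\la(x_i)\|^2=\|v\|^2\|\la(x)\|^2$. Polarizing in $v$ and in $x$, we see
that $Z(v\ot\la(x))=\sum e_i\ot\la(x_i)$ defines an isometry $Z$ of $H\ot H$. By
(F1),
\begin{equation}\label{Zbasic}
(1\ot JyJ)\,Z(v\ot\la(x))=\de(x)(v\ot J\la(y))\qquad(x,y\in\Nfi)\ .
\end{equation}
Since $\Nfi$ is dense in $M$, this shows that $Z$ commutes with $M'\ot1$ and
that $Z(1\ot x)=\de(x)Z$ for $x\in M$. Now multiply \eqref{Zbasic} by an element
$X\in B(H)\ot M$, slice the first leg and use (F1). This gives
\begin{equation}\label{Zslice}
\la\bigl((\om\ot\io)(X\de(x))\bigr)=(\om\ot\io)(XZ)\la(x)\qquad(x\in\Nfi,\ \om\in B(H)_*)\ ,
\end{equation}
where the argument of $\la$ belongs to $\Nfi$. Taking $X=1$ and using
coassociativity, we find that the two sides of $(\de\ot\io)(Z)=Z_{23}Z_{13}$
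have the same slices. So
\begin{equation}\label{Zrel}
Z\in M\ot B(H)\ ,\qquad Z(1\ot x)=\de(x)Z\ ,\qquad(\de\ot\io)(Z)=Z_{23}Z_{13}\ .
\end{equation}
By symmetry, and after flipping the legs, we get an isometry $V$ with
\begin{gather}
(J'yJ'\ot1)\,V(\Gamma(x)\ot v)=\de(x)(J'\Gamma(y)\ot v)\qquad(x,y\in\Npsi)\ ,\label{Vbasic}\\
V\in B(H)\ot M\ ,\qquad V(x\ot1)=\de(x)V\ ,\qquad(\io\ot\de)(V)=V_{12}V_{13}\ .\label{Vrel}
\end{gather}

\begin{proposition}\label{unitary}
The isometries $Z$ and $V$ are unitary. With $W=Z^*$ and $Y=V^*Z$,
\begin{equation}\label{key}
W_{23}=Y_{13}\,V_{12}\,Y_{13}^*\ .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{Zrel} and \eqref{Vrel},
\begin{equation}\label{prekey}
Z_{23}Y_{13}=(\io\ot\de)(V^*)\,Z_{23}Z_{13}
=V_{13}^*V_{12}^*\,(\de\ot\io)(Z)=V_{13}^*Z_{13}V_{12}^*=Y_{13}V_{12}^*\ .
\end{equation}
Put $p=ZZ^*$. This projection commutes with $M'\ot1$ and with $\de(M)$. From
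$Y_{13}=Z_{23}Y_{13}V_{12}$ we get $(1-p_{23})Y_{13}=0$, and hence
$p_{13}V_{13}(1-p_{23})=0$. So the range of $1-p$ lies in $H\ot L$, where
$$L=\{\zeta\in H\mid pV(H\ot\zeta)=0\}\ .$$
Conversely, let $\zeta\in L$. Applying $p$ to \eqref{Vbasic} gives
$\de(x)\,p\,(J'\Gamma(y)\ot\zeta)=0$ for all $x,y\in\Npsi$, and so
$p(H\ot\zeta)=0$. The range of $1-p$ is therefore exactly $H\ot L$, and
$p\in1\ot B(H)$. It follows that
$$p_{23}=(\de\ot\io)(p)=Z_{23}\,p_{13}\,Z_{23}^*\ ,$$
whence $p_{13}=Z_{23}^*p_{23}Z_{23}=1$. Thus $Z$ is unitary, and so is $V$ by
symmetry. Now \eqref{prekey} is equivalent to \eqref{key}.
\end{proof}

Relations \eqref{Zrel} now read $\de(x)=W^*(1\ot x)W$ and
$(\de\ot\io)(W)=W_{13}W_{23}$. Together they give the pentagonal equation
\begin{equation}\label{pent}
W_{12}W_{13}=W_{23}W_{12}W_{23}^*\ .
\end{equation}
This proves part (1) of the theorem. Note that the multiplicative unitary of
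$(M,\chi\de)$ is $\Sigma V^*\Sigma$. From now on we write
$$W_{\xi,\eta}=(\io\ot\om_{\xi,\eta})(W)\ ,\qquad
\ell(\mu)=(\mu\ot\io)(W^*)\ ,\qquad r(\mu)=(\io\ot\mu)(V^*)$$
for $\xi,\eta\in H$ and $\mu\in M_*$. As $W$ is unitary, the vectors
$\ell(\mu)\xi$ are total in $H$.

\section{The \cst-algebraic quantum group}

We now verify the axioms of definition \ref{cdef} for
$A=[(\io\ot\om)(W)\mid\om\in B(H)_*]$.

\begin{lemma}\label{slices}
The space $A$ is a non-degenerate \cst-algebra on $H$. It equals
$[(\om\ot\io)(V)\mid\om\in B(H)_*]$, so it is the same for $(M,\de)$ and
$(M,\chi\de)$. If $D\subseteq\Nfi$ and $D'\subseteq\Npsi$ are subspaces with
$\la(D)$ and $\Gamma(D')$ dense in $H$, then
\begin{equation}\label{Aslices}
A=[(\io\ot\om)\de(x)\mid x\in D,\om\in M_*]=[(\om\ot\io)\de(x)\mid x\in D',\om\in M_*]\ .
\end{equation}
\end{lemma}

\begin{proof}
Slicing \eqref{pent} in legs 2 and 3 shows that $A$ is an algebra. Equation
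\eqref{Zbasic} says that
\begin{equation}\label{Zcoef}
(\io\ot\om_{\la(x),Jy^*Jw})(W^*)=(\io\ot\om_{J\la(y),w})\de(x)\qquad(x,y\in\Nfi,\ w\in H)\ .
\end{equation}
Hence the adjoints of the elements of $A$ form the space
$[(\io\ot\om)\de(x)\mid x\in D,\om\in M_*]$. For $D=\Mfi$ this space is visibly
self-adjoint. So $A$ is a \cst-algebra, and it is non-degenerate because $W$ is
unitary. Slicing \eqref{key} in legs 1 and 3 shows that $V$ and $W$ have the
same slices. The second equality in \eqref{Aslices} follows by symmetry.
\end{proof}

Let $\pi$ be a non-degenerate representation of $A$ on $H_\pi$. Suppose that
$X\in B(H\ot L)$ has all its slices $(\io\ot\om)(X)$ in $A$. Apply $\pi$ to the
matrix entries of $X$ in an orthonormal basis of $L$. Since $\pi$ is completely
contractive, we obtain an operator $X^\pi\in B(H_\pi\ot L)$ with
$\|X^\pi\|\le\|X\|$, characterized by
$$(\io\ot\om)(X^\pi)=\pi((\io\ot\om)(X))\qquad(\om\in B(L)_*)\ .$$
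Comparing slices, we see that $X\mapsto X^\pi$ is a $^*$-preserving
$B(L)$-bimodule map and that
$(X_{12}X'_{13})^\pi=X^\pi_{12}(X')^\pi_{13}$. We do not assume that it is
multiplicative. The notation is also used when the leg in $A$ is not the first.

\begin{proposition}\label{universal}
For every non-degenerate representation $\pi$ of $A$, the operator $U=W^\pi$ is
unitary.
\end{proposition}

\begin{proof}
By \eqref{pent},
\begin{equation}\label{Upent}
U_{12}U_{13}=W_{23}U_{12}W_{23}^*\ .
\end{equation}
If $a=(\io\ot\om)(W)$, then $\de(a)=(\io\ot\io\ot\om)(W_{13}W_{23})$. So
$\de(a)^\pi$ is defined and equals $(\io\ot\io\ot\om)(U_{13}W_{23})$. Slicing
$W_{23}U_{12}=U_{12}U_{13}W_{23}$ in leg 3, and using continuity, we get
$$(1\ot a)U=U\de(a)^\pi\qquad(a\in A)\ .$$
Apply this to $a$ and to $a^*$. Then
$$(1\ot a)UU^*=U\de(a)^\pi U^*=UU^*(1\ot a)\ ,$$
and so $(UU^*)_{12}$ commutes with $W_{23}$. Multiplying \eqref{Upent} by its
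adjoint now gives
$$U_{12}(UU^*)_{13}U_{12}^*=W_{23}(UU^*)_{12}W_{23}^*=U_{12}U_{12}^*\ .$$
As $1-UU^*\ge0$, this forces $U_{12}(1-UU^*)_{13}=0$. Slicing leg 2 yields
$(\pi(A)\ot1)(1-UU^*)=0$. Hence $UU^*=1$.

By symmetry $(V^*)^\pi$ is also a coisometry, that is, $V^\pi$ is an isometry.
But \eqref{key} gives $U_{23}=Y_{13}V^\pi_{12}Y_{13}^*$. So $U$ is an isometry
as well.
\end{proof}

\begin{proposition}\label{cancel}
We have $W\in M(A\csot B_0(H))$ and
$$[\de(A)(1\ot A)]=A\csot A=[\de(A)(A\ot1)]\ .$$
\end{proposition}

\begin{proof}
Let $X$ be $W$ or $W^*$. Take $a\in A$ and unit vectors $\xi,\eta\in H$, and put
$x_i=(\io\ot\om_{\xi,e_i})(X)\in A$. For finite sets $F$ of indices, the
elements $c_F=a^*a-\sum_{i\in F}a^*x_i^*x_ia$ form a decreasing net in $A^+$.
Since every $X^\pi$ is an isometry, $\om(c_F)\to0$ for every $\om\in A_+^*$. By
Dini's theorem on the weak$^*$ compact set of positive functionals of norm at
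most one, $\|c_F\|\to0$. With $\theta_{\xi,\eta}=\langle\,\cdot\,,\eta\rangle\xi$
we have
$$\Bigl\|X(a\ot\theta_{\xi,\eta})-\sum_{i\in F}x_ia\ot\theta_{e_i,\eta}\Bigr\|^2=\|c_F\|\ .$$
So $X(a\ot\theta_{\xi,\eta})\in A\csot B_0(H)$, and the first claim follows.

Let $a$, $k$, $\om$ run through $A$, $B_0(H)$, $B(H)_*$. Because $W$ is a
unitary multiplier,
\begin{align*}
[\de(A)(1\ot A)]&=[(\io\ot\io\ot\om)(W_{13}W_{23}(1\ot a\ot k))]\\
&=[(\io\ot\io\ot\om)(W_{13}(1\ot a\ot k))]=A\csot A\ .
\end{align*}
In the same way $[(A\ot1)\de(A)]=[(\io\ot\io\ot\om)((a\ot1\ot k)W_{13}W_{23})]=A\csot A$.
\end{proof}

Thus $\de$ restricts to a coassociative non-degenerate $^*$-homomorphism from
$A$ to $M(A\csot A)$. Slicing the equalities just proved gives the density
conditions of definition \ref{cdef}. It remains to treat the weights.

\begin{proposition}\label{weights}
The restriction $\vfi_{\rm c}$ is a faithful, proper, left invariant,
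approximately KMS weight on $A$, and $\la(A\cap\Nfi)$ is dense in $H$.
\end{proposition}

\begin{proof}
Faithfulness and lower semi-continuity are inherited from $\vfi$. Use
\eqref{Aslices} with $D'$ the span of $\Nfi^*\Npsi$, and take adjoints. We find
that the elements $(\om\ot\io)\de(b^*x)$, with $b\in\Npsi$ and $x\in\Nfi$, span a
dense subspace of $A$. By \eqref{Zslice} they lie in $\Nfi$, and their images
$\ell(\om)b^*\la(x)$ under $\la$ are total in $H$. So $\vfi_{\rm c}$ is densely
defined and $\la$ restricts to a GNS-map for it.

For $y\in\Nfi$ with $\|y\|\le1$, (F1) shows that $\om_{J\la(y),J\la(y)}\le\vfi$.
The vectors $J\la(y)$ are total, so the \wst-lift of $\vfi_{\rm c}$ is faithful.

Finally take $\om\in A^*_+$ and write $\om=\om_{v,v}\circ\pi$ with $\pi$
non-degenerate. Let $U=W^\pi$ and $x\in A\cap\Nfi$. Then
$\de(x)^\pi=(\pi\csot\io)\de(x)$, and applying $\pi$ to \eqref{Zcoef} gives
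$$(1\ot JyJ)\,U^*(v\ot\la(x))=\de(x)^\pi(v\ot J\la(y))\qquad(y\in\Nfi)\ .$$
Let $(f_i)$ be an orthonormal basis of $H_\pi$ and put
$x_i=(\om_{v,f_i}\circ\pi\ot\io)\de(x)\in A$. By (F1), $x_i\in\Nfi$ and
$U^*(v\ot\la(x))=\sum f_i\ot\la(x_i)$. Since $U^*$ is an isometry,
$$\vfi((\om\ot\io)\de(x^*x))=\sum_i\vfi(x_i^*x_i)=\|v\|^2\|\la(x)\|^2=\om(1)\vfi(x^*x)\ .\qedhere$$
\end{proof}

By symmetry the same holds for $\psi_{\rm c}$, with right invariance. This
proves part (2) of the theorem.

\section{Recovering the von Neumann algebra}

To prove that $A''=M$ we have to relate $\de$ to the modular group. We do this
by finding a closed real subspace of $H$ that is invariant under all
$W_{\xi,\xi}$.

\subsection*{A closed involution}

Let $\cI$ be the space of those $\nu\in M_*$ for which there is a vector
$\xi_\nu$ with $\nu(x)=\langle\la(x),\xi_\nu\rangle$ for all $x\in\Nfi$. By (F1)
it contains $\nu=\om_{J\la(y),w}$, with $\xi_\nu=Jy^*Jw$. So $\cI$ is dense in
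$M_*$ and the vectors $\xi_\nu$ are dense in $H$.

\begin{lemma}\label{real}
Let $\cR$ be the closed real span of $\{\ell(\nu)\xi_\nu\mid\nu\in\cI\}$. Then
$\cR+i\cR$ is dense in $H$, $\cR\cap i\cR=\{0\}$, and
$W_{\xi,\xi}\cR\subseteq\cR$ for all $\xi\in H$.
\end{lemma}

\begin{proof}
By polarization, $\cR+i\cR$ contains $\ell(\nu)\xi_{\nu'}$ for all
$\nu,\nu'\in\cI$. So it is dense.

Write the pentagonal equation as $W_{23}W_{12}^*=W_{13}^*W_{12}^*W_{23}$ and
apply $\nu\ot\io\ot\om_{\xi,\xi}$. With $m_j=W_{\xi,e_j}$ and
$\nu_j=\nu(m_j^*\,\cdot\,)$, this gives the weakly convergent sum
$W_{\xi,\xi}\ell(\nu)=\sum_j\ell(\nu_j)m_j$. If $\nu\in\cI$, then $\nu_j\in\cI$
and $\xi_{\nu_j}=m_j\xi_\nu$. Hence
$$W_{\xi,\xi}\,\ell(\nu)\xi_\nu=\sum_j\ell(\nu_j)\xi_{\nu_j}\in\cR\ .$$

For $\cR\cap i\cR=\{0\}$ it suffices to find a total set of vectors having real
inner products with $\cR$. Let $H_0$ be the span of $\Nfi^*H$. If
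$\eta=x^*\beta$ with $x\in\Nfi$, then
$(\om_{\xi,\eta}\ot\io)(V^*)=(\om_{\xi,\beta}\ot\io)(V^*\de(x))$. By
\eqref{Zslice} this element lies in $\Nfi$, and
\begin{equation}\label{Phi}
\Phi_\eta\xi:=\la\bigl((\om_{\xi,\eta}\ot\io)(V^*)\bigr)=(\om_{\xi,\beta}\ot\io)(Y)\la(x)\ .
\end{equation}
So $\Phi_\eta$ is a bounded operator for every $\eta\in H_0$, and it depends
antilinearly on $\eta$. Since $Y$ is unitary, the vectors \eqref{Phi} are total.
By polarization, so are the vectors $\Phi_\eta\eta$ with $\eta\in H_0$.

Slicing $W_{23}Y_{13}=Y_{13}V_{12}$ in legs 1 and 2 gives
$\ell(\nu)^*\Phi_\eta=\Phi_\eta\,r(\nu)^*$. Therefore, for $\nu\in\cI$,
\begin{align*}
\langle\Phi_\eta\eta,\ell(\nu)\xi_\nu\rangle
&=\langle\Phi_\eta\,r(\nu)^*\eta,\xi_\nu\rangle
=\nu\bigl((\om_{r(\nu)^*\eta,\eta}\ot\io)(V^*)\bigr)\\
&=\langle r(\nu)r(\nu)^*\eta,\eta\rangle\ge0\ .\qedhere
\end{align*}
\end{proof}

For a group, the last inequality says that a positive definite function has
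non-negative integral against a convolution square.

Define $K(v+iv')=v-iv'$ for $v,v'\in\cR$. By the lemma, $K$ is a closed densely
defined antilinear involution with $W_{\xi,\xi}K\subseteq KW_{\xi,\xi}$.
Polarization gives $W_{\xi,\eta}K\subseteq KW_{\eta,\xi}$. Put $Q=K^*K$, a
positive non-singular operator.

\begin{proposition}\label{commute}
The algebra $[\ell(M_*)]$ is self-adjoint, and $W$ commutes with
$Q^{it}\ot\nabla^{it}$ for all $t\in\R$.
\end{proposition}

\begin{proof}
The space $\ell(M_*)$ is an algebra by \eqref{Zrel}. Let $v\in D(K)$ and
$w\in D(K^*)$. For all $\xi,\eta\in H$,
\begin{equation}\label{Kcalc}
\langle W(Kv\ot\xi),w\ot\eta\rangle=\langle KW_{\eta,\xi}v,w\rangle
=\langle K^*w,W_{\eta,\xi}v\rangle=\langle\ell(\om_{K^*w,v})\xi,\eta\rangle\ .
\end{equation}
This says that $\ell(\om_{w,Kv})^*=\ell(\om_{K^*w,v})$. The functionals
$\om_{w,Kv}$ are total in $M_*$, so the first claim follows.

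By \eqref{Zslice} we have $\ell(\om_{u,v})T\subseteq T\ell(\om_{v,u})$ for all
$u,v\in H$. Take $\xi\in D(T)$ and $\eta\in D(T^*)$, and use \eqref{Kcalc} with
$T\xi$ in place of $\xi$:
$$\langle W(Kv\ot T\xi),w\ot\eta\rangle=\langle T\ell(\om_{v,K^*w})\xi,\eta\rangle
=\langle K^*w\ot T^*\eta,W^*(v\ot\xi)\rangle\ .$$
Let $C$ be the closure of $K\odot T$. By (F5), the last equality gives
$WC\subseteq CW^*$, that is, $WCW\subseteq C$. Since $C=C^{-1}$, taking inverses
gives $W^*CW^*\subseteq C$, which is the opposite inclusion. So $C=WCW$, and $W$
commutes with $C^*C=Q\ot\nabla$.
\end{proof}

\subsection*{Density and the KMS property}

Write $\tau_t(x)=Q^{it}xQ^{-it}$ for $x\in B(H)$. From proposition \ref{commute}
and $\de(x)=W^*(1\ot x)W$ we get
\begin{equation}\label{tau}
\de\si_t=(\tau_t\ot\si_t)\de\ ,\qquad
(\tau_t\ot\io)(W)=(1\ot\nabla^{-it})W(1\ot\nabla^{it})\ .
\end{equation}

\begin{proposition}\label{dense}
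We have $A''=M$. Each of the sets $(M_*\ot\io)\de(M)$, $(\io\ot M_*)\de(M)$ and
$(B(H)_*\ot\io)(V)$ spans a $\si$-strongly$^*$ dense subspace of $M$.
\end{proposition}

\begin{proof}
By lemma \ref{slices} and the normality of $\de$, the closure of each of the
three spans is $A''$. By \eqref{tau},
$$\si_t((\om\ot\io)\de(x))=(\om\tau_{-t}\ot\io)\de(\si_t(x))\qquad(\om\in B(H)_*)\ ,$$
so $A''$ is $\si$-invariant. By proposition \ref{weights}, $\vfi$ is semi-finite
on $A''$ and $\la(A\cap\Nfi)$ is dense in $H$. The conditional expectation of
(F3) is therefore the identity.
\end{proof}

The second formula in \eqref{tau} shows that $\tau_t(A)=A$. Hence $\tau_t(M)=M$.

\begin{lemma}\label{ergodic}
If $x\in M$ satisfies $\de(x)=x\ot1$ or $\de(x)=1\ot x$, then $x\in\C1$.
\end{lemma}

\begin{proof}
By symmetry we may assume $\de(x)=x\ot1$. Put
$$x_n=\frac n{\sqrt\pi}\int e^{-n^2t^2}\si_t(x)\,dt\ ,\qquad
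y_n=\frac n{\sqrt\pi}\int e^{-n^2t^2}\tau_t(x)\,dt\ .$$
Then $\de(x_n)=y_n\ot1$ by \eqref{tau}. Choose $b\in\Mfi$ with $\vfi(b)=1$. By
(F2), $x_nb\in\Mfi$. Left invariance, applied to $x_nb$ and to $b$, gives
$$\om(1)\vfi(x_nb)=\vfi\bigl((\om\ot\io)((y_n\ot1)\de(b))\bigr)=\om(y_n)\qquad(\om\in M_*)\ .$$
So each $y_n$ is a scalar, and $y_n\to x$ $\si$-weakly.
\end{proof}

\begin{proposition}
The group $\si$ restricts to a norm continuous one-parameter group on $A$, for
which $\vfi_{\rm c}$ is KMS. The \wst-lift of $\vfi_{\rm c}$ is $\vfi$.
\end{proposition}

\begin{proof}
Put $W'=(\si_t\ot\io)(W)$ and $W''=(\tau_t\ot\io)(W)$. The two formulas in
\eqref{tau} give $(\de\ot\io)(W')=W''_{13}W'_{23}$ and
$(\de\ot\io)(W'')=W''_{13}W''_{23}$. So $X=(W'')^*W'$ satisfies
$(\de\ot\io)(X)=X_{23}$. By lemma \ref{ergodic}, $X=1\ot u_t$ for a unitary
$u_t$, which depends strongly continuously on $t$ because $X$ does. Thus
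$$\si_t(W_{\xi,\eta})=W_{\nabla^{it}u_t\xi,\,\nabla^{it}\eta}\ .$$
This shows that $\si$ preserves $A$ and is norm continuous on it. The KMS
property is then inherited from (F2). The \wst-lift of $\vfi_{\rm c}$ is
$\si$-invariant and agrees with $\vfi$ on $\mathcal M_{\vfi_{\rm c}}$, so it
equals $\vfi$ by (F4).
\end{proof}

The statements for $\psi$ follow by symmetry. This proves part (3) of the
theorem.

\section{Strong left invariance}

We finally remove the finiteness assumption from left invariance and allow
coefficients. For the extended positive part of a von Neumann algebra, and the
unique spectral resolution of its elements, see \cite[section 1]{Haa}.

\begin{proof}[Proof of theorem \ref{main}(4)]
Let $N$ act on $L$, and write $X=x^*x$ with $x\in N\ot M$. Put
$h=(\io\ot\io\ot\vfi)(\io\ot\de)(X)$. For $\xi,\eta\in L\ot H$ define
$$c(\xi,\eta)=(\om_{\xi,\eta}\ot\io)(1\ot V^*)\in M\ ,\qquad
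q(\xi,\eta)=\vfi\bigl(c(\xi,\eta)^*c(\xi,\eta)\bigr)\in[0,\infty]\ .$$
Since $(\io\ot\de)(X)=(1\ot V)(X\ot1)(1\ot V^*)$, any orthonormal basis $(f_i)$
of $L\ot H$ gives
\begin{equation}\label{hsum}
\langle h,\om_{\xi,\xi}\rangle=\sum_iq(\xi,x^*f_i)\ .
\end{equation}

Fix $\eta$. By (F1), the graph
$$\mathcal G=\{(\xi,\la(c(\xi,\eta)))\mid q(\xi,\eta)<\infty\}$$
is a closed subspace of $(L\ot H)\oplus H$. By \eqref{Vrel} we have
$(\mu\ot\io)\de(c(\xi,\eta))=c((1\ot r(\mu))\xi,\eta)$. So \eqref{Zslice} shows
that $\mathcal G$ is invariant under the operators
$(1\ot r(\mu))\oplus\ell(\mu)$, $\mu\in M_*$. Let $\cB$ be the closed span of
these operators and the identity. By \eqref{key},
$$r(\mu)\ot1=Y^*(1\ot\ell(\mu))Y\ .$$
Together with proposition \ref{commute}, this shows that $\cB$ is a
\cst-algebra. Every unitary $u\oplus u'$ in $\cB$ therefore maps $\mathcal G$
onto itself. Hence $q(u\xi,\eta)=q(\xi,\eta)$ for all $\xi$, whether or not this
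value is finite.

By \eqref{hsum}, $u^*hu=h$ for all these $u$. As $\cB$ is spanned by its
unitaries, every spectral projection $e\in N\ot M$ of $h$ commutes with
$1\ot r(M_*)$. This means that $(\io\ot\de)(e)=e\ot1$, so $e\in N\ot1$ by lemma
\ref{ergodic}. Thus $h=k\ot1$ for some $k$ in the extended positive part of $N$.

Take first $N=\C$. We have shown that the normal weight
$\theta=\vfi\circ(\mu\ot\io)\de$ does not depend on the normal state $\mu$. By
\eqref{tau} it is then $\si$-invariant. It agrees with $\vfi$ on $\Mfi$ by left
invariance, so $\theta=\vfi$ by (F4).

For general $N$ and $\om\in N_*^+$, evaluate $h=k\ot1$ at $\om\ot\mu$. This gives
$$\langle k,\om\rangle=\theta((\om\ot\io)(X))=\vfi((\om\ot\io)(X))\ ,$$
that is, $k=(\io\ot\vfi)(X)$.
\end{proof}

\end{document}
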